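\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{nnthm}{Theorem}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mW}{\mathbb{W}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\Mp}{\mathfrak{p}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\on}{\overline{\mathfrak{n}}}
\newcommand{\ev}{{\overline{0}}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{A short construction of Bernstein-Gelfand-Gelfand resolutions for basic classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Coulembier's theorem that a finite dimensional irreducible module of a basic classical Lie superalgebra is resolved by the modules induced from its Kostant homology, whenever the boundary and coboundary operator are disjoint. Nakayama's lemma exhibits this resolution as a direct summand of the standard one. The same argument shows that every BGG resolution has a summand induced from the homology. We obtain the criteria for disjointness in terms of the quabla operator from a dimension count, which also removes a complete reducibility assumption from one of them.
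\end{abstract}

\section{Introduction and main results}

A finite dimensional irreducible module of a semisimple Lie algebra can be resolved by direct sums of Verma modules \cite{BGG}, and by direct sums of generalised Verma modules for any parabolic subalgebra \cite{Lepowsky}. For Lie superalgebras such BGG resolutions may fail to exist. This was observed in \cite{CKL}, where they were constructed for the tensor modules of $\mathfrak{gl}(m|n)$. A general existence theorem, in terms of Kostant cohomology, was proved by Coulembier in \cite{Cou}. The purpose of this paper is to give a simpler proof of that theorem.

Throughout, $\mg$ is a complex basic classical Lie superalgebra, with $\mathfrak{psl}(n|n)$ allowed, or $\mathfrak{gl}(m|n)$. We fix a parabolic subalgebra $\Mp=\ml+\mn$. Thus $\mg$ has a $\mZ$-gradation in which the simple root vectors of some Borel subalgebra have degree $0$ or $1$, and $\on$, $\ml$ and $\mn$ are the parts of negative, zero and positive degree. Modules are $\mZ_2$-graded, morphisms are even and exterior powers are taken in the super sense. For a $\Mp$-module $M$ we set
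\[V^M=\cU(\mg)\otimes_{\cU(\Mp)}M.\]
An $\ml$-module is regarded as a $\Mp$-module on which $\mn$ acts by zero. If $M$ is a finite dimensional irreducible $\ml$-module, $V^M$ is a generalised Verma module. A BGG resolution is a resolution by direct sums of these.

Let $\mW$ be a finite dimensional irreducible $\mg$-module. The spaces $C_k=\Lambda^k\on\otimes\mW$ carry a boundary operator $\delta^\ast$ with homology $H_k(\on,\mW)$ and a coboundary operator $\delta$ with cohomology $H^k(\mn,\mW)$. They are called disjoint if
\[\im\delta\cap\ker\delta^\ast=0=\im\delta^\ast\cap\ker\delta.\]
The quabla operator is $\Box=\delta\delta^\ast+\delta^\ast\delta$, and $N_k\subset C_k$ denotes its generalised eigenspace for the eigenvalue zero. A subscript $k$ on an operator indicates restriction to $C_k$.

The main theorem of \cite{Cou} (Theorem 5.5 there, with Theorem 4.3 and Corollary 5.2) is contained in the following statement, which we prove in Theorems \ref{disjoint} and \ref{sufficient}.

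\begin{nnthm}
The following conditions are equivalent, where the isomorphisms are of $\ml$-modules:
\begin{itemize}
\item[$(1)$] $\delta$ and $\delta^\ast$ are disjoint;
\item[$(2)$] $\im\delta^\ast\cap\ker\Box=0$;
\item[$(3)$] $H_k(\on,\mW)\cong N_k$ for all $k$;
\item[$(4)$] $H_k(\on,\mW)\cong\ker\Box_k$ for all $k$.
\end{itemize}
When they hold, $H_k(\on,\mW)\cong H^k(\mn,\mW)$ and there is an exact sequence of $\mg$-modules
\begin{equation}
\label{res}
\cdots\to V^{H_2(\on,\mW)}\to V^{H_1(\on,\mW)}\to V^{H_0(\on,\mW)}\to\mW\to0.
\end{equation}
If moreover the homology groups are completely reducible, this is a BGG resolution.
\end{nnthm}

This is slightly stronger than the original, where $(4)$ is shown to imply the other conditions only for completely reducible homology. Our method also gives the companion result (Theorem 5.1 and Corollary 5.1 in \cite{Cou}), see Theorem \ref{necessary}.

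\begin{nnthm}
If $\mW$ has a BGG resolution, then all $H_k(\on,\mW)$ are completely reducible and $\mW$ has a resolution \eqref{res}. A BGG resolution of $\mW$ is indecomposable as a complex precisely when it has the form \eqref{res}.
\end{nnthm}

The construction is as follows. The standard resolution of $\mW$ has terms $V^{C_k}$, and its differential $d$ reduces to $\delta^\ast$ modulo $\on$. The operator $\delta$ commutes with $\Mp$, so it also acts on these terms. Disjointness makes $\delta d$ invertible on the image of $\delta$ modulo $\on$, and then it is invertible there by Nakayama's lemma. It follows at once that
\[\ker\delta\cap\ker\delta d\]
is a subcomplex with an acyclic complement, and that it has the form \eqref{res}.

We use no result of \cite{Cou}. The prerequisites are the Poincar\'e-Birkhoff-Witt (PBW) theorem and textbook facts on highest weight modules and Lie superalgebra (co)homology, see \cite{Musson}. The applications in Sections 6 and 7 of \cite{Cou}, where the hypotheses are verified for particular classes of modules, are not repeated here.

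Section \ref{secEarlier} describes earlier constructions and what we take from them. In Section \ref{secKostant} we prove the equivalence of $(1)$--$(4)$, and in Section \ref{secBGG} we construct the resolutions. The Appendix contains a proof of the known properties of the standard resolution.

\section{Earlier constructions of BGG resolutions}
\label{secEarlier}

For Lie algebras, the algebraic approach projects the standard resolution onto a central character \cite{BGG, GL} and splits the resulting Verma flags by a vanishing theorem for extensions \cite{RC}. This was adapted to $\mathfrak{osp}(1|2n)$ in \cite{CouOsp}, where acyclic pairs of Verma modules are removed in addition. The geometric approach uses the Cousin complex of the flag variety, and a short version for semisimple groups is given in \cite{Zhgoon}. These arguments depend on the Weyl group, whereas the theorem above assumes nothing about the weights in the homology.

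A third approach constructs splitting operators for the twisted de Rham complex \cite{CSS, CD}. Its relation with the Casimir operator is explained in \cite{CS}. This is the approach extended to Lie superalgebras in \cite{Cou}. There a differential is built on coinduced modules and identified with an exterior derivative on a supermanifold. It is transferred to the homology by splitting operators, the new complex is shown to be exact, and the result is dualised. The criteria for disjointness use hermitian forms and a formula for $\Box$ in terms of Casimir operators. The proof below needs neither these forms nor this formula. It also has no transfer or dualisation step, since the differential of \eqref{res} is a restriction of $d$.

The shape of our decomposition is due to Rumin. He splits the de Rham complex of a Carnot group into $\ker d_0^{-1}\cap\ker d_0^{-1}d$ and $\im d_0^{-1}+\im dd_0^{-1}$, where $d_0^{-1}$ is a partial inverse of the algebraic part of $d$, see \cite{Rumin} and Theorem 4.1 in \cite{PR}. The corresponding subcomplex in parabolic geometry is the image of the splitting operators of \cite{CSS, CD}, and the two settings are treated together in \cite{DH}. Proposition \ref{cancel} is the version of this decomposition for induced modules. What we add is that this one proposition yields both theorems above, together with the dimension count in Theorem \ref{disjoint}.

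\section{Kostant cohomology}
\label{secKostant}

\subsection{Definitions and basic properties}

We follow the conventions of \cite{Cou}, which go back to \cite{Kostant}. The boundary operator is the $\ml$-module morphism $\delta^\ast:C_k\to C_{k-1}$ determined by $\delta^\ast_0=0$ and
\begin{equation}
\label{boundary}
\delta^\ast(Y\wedge f)=-Y\cdot f-Y\wedge\delta^\ast f\qquad\mbox{for }Y\in\on,\ f\in C_{k-1}.
\end{equation}
As usual, the $\ml$-modules $H_k(\on,\mW)$ are also the homology groups of $P_\bullet/\on P_\bullet$, for any resolution $P_\bullet$ of $\mW$ by $\mg$-modules which are free over $\cU(\on)$.

We make $C_k$ a $\Mp$-module by identifying $\on$ with $\mg/\Mp$. The invariant form of $\mg$ gives isomorphisms of $\Mp$-modules $\mg/\Mp\cong\mn^\ast$ and $C_k\cong\mathrm{Hom}(\Lambda^k\mn,\mW)$. The coboundary operator $\delta:C_k\to C_{k+1}$ is the Chevalley-Eilenberg differential on the latter spaces. The normalisation of these isomorphisms plays no role below. Because $\mn$ is an ideal in $\Mp$, the operator $\delta$ is a $\Mp$-module morphism. By Cartan's homotopy formula, $\mn$ acts by zero on $H^k(\mn,\mW)$.

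\begin{lemma}
\label{rank}
The operators $\delta_k$ and $\delta^\ast_{k+1}$ have the same rank. Hence $\dim H^k(\mn,\mW)=\dim H_k(\on,\mW)$.
\end{lemma}
\begin{proof}
The Chevalley automorphism of $\mg$ is $-1$ on the Cartan subalgebra and interchanges positive and negative root vectors, in particular $\mn$ and $\on$. The twist of $\mW^\ast$ by this automorphism is irreducible with the same highest weight as $\mW$, so it is isomorphic to $\mW$ up to parity. The chain complex of $\on$ with values in $\mW$ is therefore isomorphic to that of $\mn$ with values in $\mW^\ast$. The dual of the latter is the cochain complex $(C_\bullet,\delta)$.
\end{proof}

\subsection{Criteria for disjointness}

\begin{theorem}
\label{disjoint}
Conditions $(1)$--$(4)$ are equivalent, and in $(3)$ and $(4)$ equality of dimensions is enough. When they hold, $H^k(\mn,\mW)\cong\ker\Box_k\cong H_k(\on,\mW)$ as $\ml$-modules.
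\end{theorem}
\begin{proof}
The operator $\Box$ commutes with $\ml$, $\delta$ and $\delta^\ast$, so these preserve its generalised eigenspaces. It is null-homotopic on $(C_\bullet,\delta^\ast)$, so the generalised eigenspaces on which it is invertible are acyclic. Thus $H_\bullet(\on,\mW)$ is the homology of $(N_\bullet,\delta^\ast)$. Both $(3)$ and its version for dimensions are therefore equivalent to $\delta^\ast N_\bullet=0$.

$(1)\Rightarrow(2)$. For $f\in\im\delta^\ast\cap\ker\Box$ we have $\delta^\ast\delta f=\Box f=0$. Disjointness gives first $\delta f=0$ and then $f=0$.

$(2)\Rightarrow(3)$. On $\delta^\ast N_k$ the operator $\Box$ is both nilpotent and injective, so $\delta^\ast N_k=0$.

$(3)\Rightarrow(4)$. If $\delta^\ast$ vanishes on $N_\bullet$ then so does $\Box$, hence $N_k=\ker\Box_k$.

$(4)\Rightarrow(1)$. Put $Z=\ker\delta^\ast_k$ and $B=\im\delta^\ast_{k+1}$. Since $\Box Z=\delta^\ast\delta Z\subset B\subset Z$, we have
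\[\dim H_k(\on,\mW)=\dim Z/B\le\dim Z/\Box Z=\dim(Z\cap\ker\Box)\le\dim\ker\Box_k.\]
The two ends are equal by assumption, so $B=\delta^\ast\delta Z$. Hence $\delta^\ast:\im\delta_k\to B$ is surjective. By Lemma \ref{rank} it is then injective, which means $\im\delta\cap\ker\delta^\ast=0$. The same lemma gives $\dim H^k(\mn,\mW)=\dim\ker\Box_k$ for all $k$. We can therefore repeat the argument with $\delta$ and $\delta^\ast$ interchanged, and find $\im\delta^\ast\cap\ker\delta=0$.

Finally, $(1)$ is symmetric in $\delta$ and $\delta^\ast$, so the proof of $(1)\Rightarrow(4)$ also gives $H^k(\mn,\mW)\cong\ker\Box_k$.
\end{proof}

\section{Construction of BGG resolutions}
\label{secBGG}

\subsection{Cancelling an acyclic summand}

By the PBW theorem, $V^M=\cU(\on)\otimes M$. So induction is exact and $V^M/\on V^M=M$ as $\ml$-modules. For a $\mg$-module morphism $\phi:V^M\to V^{M'}$ we write $\overline{\phi}:M\to M'$ for its reduction modulo $\on$. We need the following form of Nakayama's lemma.

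\begin{lemma}
\label{Nakayama}
Let $M$ be a direct sum of finite dimensional $\Mp$-modules and $\phi$ an endomorphism of $V^M$. If $\overline{\phi}$ is bijective, then so is $\phi$.
\end{lemma}
\begin{proof}
For the $\mZ$-gradation of $\cU(\on)$, the map $\phi$ is the sum of $1\otimes\overline{\phi}$ and terms which lower the degree of the first factor. Hence $\phi$ is injective.

Its cokernel $Q$ satisfies $Q=\on Q$. The graded space $\cU(\on)/\on_\ev\,\cU(\on)$ is finite dimensional, so every sufficiently long product of elements of $\on$ lies in $\on_\ev\,\cU(\on)$. Therefore $Q=\on_\ev Q$, and the $\mg_\ev$-module $Q$ has no maximal weight. If $M$ is finite dimensional, $V^M$ is generated over $\mg_\ev$ by a finite dimensional $\Mp_\ev$-submodule, so it has a finite filtration by highest weight $\mg_\ev$-modules. Every non-zero quotient then has a maximal weight, and thus $Q=0$.

For an infinite direct sum, apply this argument to each generalised eigenspace of the centre of $\cU(\mg_\ev)$ in $Q$. This is possible since, by Harish-Chandra's theorem, only finitely many highest weights have a given central character.
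\end{proof}

The last paragraph serves only to allow infinite direct sums in Theorem \ref{necessary}.

\begin{proposition}
\label{cancel}
Let $(P_\bullet,d)$ be a resolution of $\mW$ with $P_k=V^{M_k}$, where each $M_k$ is a direct sum of finite dimensional $\Mp$-modules. Let $s_k:M_k\to M_{k+1}$ be $\Mp$-module morphisms such that $s^2=0$ and $s\overline{d}$ is bijective on $\im s$. Then $P_\bullet$ is the direct sum of an acyclic complex and a resolution $E_\bullet$ of $\mW$ with
\[E_k\cong V^{\ker s_k/\im s_{k-1}}.\]
\end{proposition}
\begin{proof}
We also write $s$ for the induced $\mg$-module morphism on $P=P_\bullet$. Its image is $I=V^{\im s}$, its kernel is $K=V^{\ker s}$, and $I\subset K$. By Lemma \ref{Nakayama}, $sd:I\to I$ is bijective. So for every $x\in P$ there are unique $y,z\in I$ with $sx=sdy$ and $sdx=sdz$. This gives
\[P=K\oplus dI\qquad\mbox{and}\qquad P=\ker(sd)\oplus I.\]
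Put $E=K\cap\ker(sd)$. The second decomposition restricts to $K=E\oplus I$, and hence
\[P=E\oplus(I\oplus dI).\]
For $x\in E$ we have $s(dx)=0$ and $sd(dx)=0$, so $E$ is a subcomplex. The subcomplex $I\oplus dI$ is acyclic, because $d$ is injective on $I$. Thus $E$ resolves $\mW$, and $E\cong K/I\cong V^{\ker s/\im s}$.
\end{proof}

\subsection{A necessary condition}

\begin{theorem}
\label{necessary}
Let $P_\bullet$ be a BGG resolution of $\mW$. Then the $\ml$-modules $H_k(\on,\mW)$ are completely reducible, and $P_\bullet$ is the direct sum of an acyclic complex and a resolution \eqref{res}. Moreover, $P_\bullet$ is indecomposable if and only if it has the form \eqref{res} itself.
\end{theorem}
\begin{proof}
Write $P_k=V^{M_k}$. The complex $(M_\bullet,\overline{d})$ consists of completely reducible $\ml$-modules and computes $H_\bullet(\on,\mW)$. We can therefore decompose
\[M_k=B_k\oplus H_k\oplus L_k,\]
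where $H_k\cong H_k(\on,\mW)$ is completely reducible, and $\overline{d}$ vanishes on $B_k\oplus H_k$ and maps $L_{k+1}$ isomorphically onto $B_k$. Let $s_k$ be the inverse of this isomorphism on $B_k$, and zero on $H_k\oplus L_k$. This is a $\Mp$-module morphism since $\mn$ acts by zero. Proposition \ref{cancel} gives the required direct sum. In particular, an indecomposable $P_\bullet$ has the form \eqref{res}.

Conversely, if $P_\bullet$ has the form \eqref{res}, then $\overline{d}=0$ for reasons of dimension. Suppose $P_\bullet$ is a direct sum of two complexes. As $\mW$ is irreducible, one of them, say $A$, is acyclic. It is bounded below and its terms are projective over $\cU(\on)$, so $A/\on A$ is acyclic too. But $A/\on A$ has zero differential. Hence $A=\on A$, and $A\subset\bigcap_j\on^jP_\bullet=0$.
\end{proof}

\subsection{A sufficient condition}

\begin{theorem}
\label{sufficient}
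If one of the conditions $(1)$--$(4)$ holds, then $\mW$ has a resolution \eqref{res}. It is a BGG resolution if the homology groups are completely reducible.
\end{theorem}
\begin{proof}
By Theorem \ref{disjoint}, $\delta$ and $\delta^\ast$ are disjoint. So $\delta\delta^\ast$ is injective, and hence bijective, on each of the finite dimensional spaces $\im\delta_k$. The standard resolution has $M_k=C_k$ and $\overline{d}=\delta^\ast$, see Lemma \ref{standard}. Proposition \ref{cancel} with $s=\delta$ therefore gives a resolution of $\mW$ with terms $V^{H^k(\mn,\mW)}$. Here $\mn$ acts by zero on $H^k(\mn,\mW)$, which is isomorphic to $H_k(\on,\mW)$ as an $\ml$-module by Theorem \ref{disjoint}. The last statement holds because induction preserves direct sums.
\end{proof}

\appendix
\section{Appendix: The standard resolution}

The following resolution is well known, see \cite{BGG, GL} for Lie algebras and \cite{CKL, CouOsp} for its use with Lie superalgebras. We include a proof, which follows the construction by differential graded Lie algebras in Exercise 14 of Chapter XIII in \cite{CE} and Appendix B of \cite{Quillen}.

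\begin{lemma}
\label{standard}
The $\mg$-module $\mW$ has a resolution $(P_\bullet,d)$ with $P_k=V^{C_k}$ and $\overline{d}=\delta^\ast$.
\end{lemma}
\begin{proof}
We work with complexes of super vector spaces. Interchanging $x$ and $y$, of homological degrees $i$ and $j$, gives the sign $(-1)^{ij+|x||y|}$. For a Lie superalgebra $\ma$, let $c\ma=\ma\oplus\varepsilon\ma$ be its extension of scalars by an even element $\varepsilon$ of homological degree one with $\varepsilon^2=0$. We give it the differential $d(\varepsilon A)=A$. The PBW theorem holds in this setting, see Section 1.3.7 in \cite{DM}: symmetrisation is an isomorphism of complexes $S(c\ma)\to\cU(c\ma)$.

Consider the complex of $\mg$-modules $D=\cU(c\mg)\otimes_{\cU(c\Mp)}\mC$. As complexes,
\[D\cong\cU(c\on)\cong S(c\on).\]
For $j>0$, $S^j(c\on)$ is a direct summand of a tensor power of the contractible complex $c\on$, so it is acyclic. Hence $D$ resolves $\mC$, and $P=D\otimes\mW$ resolves $\mW$.

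The vectors $(\varepsilon A_1)\cdots(\varepsilon A_k)\otimes1$ with $A_i\in\mg$ span a $\Mp$-submodule $\Lambda^k(\mg/\Mp)$ of $D_k$, which generates $D_k$ freely over $\cU(\on)$. So $D_k=V^{\Lambda^k(\mg/\Mp)}$, and the tensor identity $V^M\otimes\mW\cong V^{M\otimes\mW}$ gives $P_k=V^{C_k}$.

The antipode of $\cU(c\on)$ induces an isomorphism of complexes $P/\on P\to\cU(c\on)\otimes_{\cU(\on)}\mW$. Both sides are $C_k$ in degree $k$, and there the isomorphism is $(-1)^k$. The differential $d'$ of the right-hand side is thus $-\overline{d}$. By the Leibniz rule it satisfies
\[d'(\varepsilon Y\cdot f)=Y\cdot f-\varepsilon Y\cdot d'f\qquad\mbox{for }Y\in\on.\]
As $\varepsilon Y\cdot f=Y\wedge f$, this is equation \eqref{boundary} for $\overline{d}$.
\end{proof}

\end{document}
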